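# Sharp Local Spectral Asymptotics for the 2D Magnetic Schrödinger Operator near the Boundary: the Generic Case

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the two-dimensional Schrödinger operator with Planck constant $h$ and a non-vanishing magnetic field of intensity $\mu$, near a Dirichlet or Neumann boundary. The magnetic drift lines may have non-degenerate tangencies with the boundary. We prove local spectral asymptotics with remainder $O(\mu^{-1}h^{-1})$ in the whole range $\mu_0\le\mu\le C_0h^{-1}$, with no sign conditions and no logarithmic loss. The estimate is optimal.

## 0. Introduction

Let $X\subset\mathbb R^2$ be a bounded smooth domain, and let
$$A=\sum_{j,k}P_jg^{jk}P_k+V,\qquad P_j=hD_j-\mu V_j,\tag{0.1}$$
with the Dirichlet or the magnetic Neumann condition. The coefficients are real and smooth on $\bar X$, and $(g^{jk})$ is positive definite. Put
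$$F_{12}=\partial_1V_2-\partial_2V_1,\qquad F=|F_{12}|\det(g^{jk})^{1/2},\qquad W=-V/F,$$
and let $\theta$ be the indicator function of $(-\infty,0)$.

Suppose that $\psi\in C_0^\infty(X)$, and that $F>0$, $W>0$, $\nabla W\ne0$ on its support. Then for $1\le\mu\le C_0h^{-1}$ one has [I1, Chapter 6]
$$\operatorname{Tr}\psi\,\theta(A)=\mathcal N^{\mathsf{MW}}(\psi)+O(\mu^{-1}h^{-1}),\tag{0.2}$$
where
$$\mathcal N^{\mathsf{MW}}(\psi)=\frac{\mu}{2\pi h}\int\#\{j\ge0:(2j+1)\mu h<W\}\,\psi\,|F_{12}|\,dx .$$

V. Ivrii [I2] (later Chapter 15 of [I3]) treated cut-offs supported near a compact set $\Gamma\subset\partial X$. His main aim was the generic situation
$$F>0,\quad W>0,\quad\nabla W\ne0,\quad \nabla_{\partial X}W=0\Rightarrow\nabla^2_{\partial X}W\ne0\qquad\text{on }\Gamma.\tag{0.3}$$
Away from the critical points of $W|_{\partial X}$ he obtains the remainder $O(\mu^{-1}h^{-1})$. Every boundary component has such points, however, and there his estimates contain further terms.

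- For weak fields the extra term is $\mu^{5/2}h^{1/2-\delta}$ [I2, Theorem 2.26(v)]. It is harmless only for $\mu\le h^{\delta-3/7}$.
- For strong fields the Tauberian remainder contains $\mu^{7/9}h^{1/9-\delta}$. For the Dirichlet problem this becomes $\mu^{2/3}h^{1/6-\delta}$, and under one or two sign conditions it becomes $\mu^{1/3}h^{-\delta}$ or $h^{-\delta}$. Passing to an explicit principal part adds $\mu^{1/6}h^{-1/3-\delta}$ [I2, Section 3]. His Problem 3.17 asks for a principal part which avoids this last term, and his Conjectures 3.12 and 3.18 propose $\delta=0$.
- For $\mu h\asymp1$ the remainder is $O(\log\mu)$. It is $O(1)$ under additional spectral gap or sign conditions [I2, Theorem 4.18].

We know of no later improvement of these estimates. The related papers [F], [CFFH], [FLRV] count eigenvalues for $\mu h\asymp1$ at energies which avoid the Landau levels. In [FLRV] the remainder is $O(1)$, for a constant field without potential.

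We remove all the extra terms. In suitable coordinates $(s,r)$ with $X=\{r>0\}$, the operator $A$ is the Weyl quantization in $s$ of a Sturm–Liouville operator $a(s,\xi)$ on $\{r>0\}$, given by (1.1) below. Let $E_j(s,\xi)$ be its eigenvalues and $v_j(r;s,\xi)$ its real normalized eigenfunctions. Put
$$\mathcal N(\psi)=\frac1{2\pi h}\sum_{j\ge0}\iint_{E_j(s,\xi)<0}\Big(\int_0^\infty\psi(s,r)\,v_j(r;s,\xi)^2\,dr\Big)\,ds\,d\xi.\tag{0.4}$$

**Theorem 0.1.** *Assume (0.3) and fix $C_0$. There are a neighbourhood $U$ of $\Gamma$ and a number $\mu_0$ such that, for $\psi\in C_0^\infty(U)$ and either boundary condition,*
$$\big|\operatorname{Tr}\psi\,\theta(A)-\mathcal N(\psi)\big|\le C\mu^{-1}h^{-1}\qquad\text{for all }\ \mu_0\le\mu\le C_0h^{-1}.$$

An expression of type (0.4) occurs in [I2, (2.63)] as an intermediate step, after which the coefficients are frozen at the boundary. We do not freeze them, and Example 5.3 shows that freezing would destroy the estimate. The Schrödinger–Pauli operator with $\mu h\to\infty$, also studied in [I2], is not treated here.

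The division into zones and the Tauberian method follow [I2]. So does the use of a single time direction, which goes back to Seeley [S]. Propagation is proved by positive commutators as in [HSS], the complex shift in Lemma 2.3 follows [M] and [DS, Chapter 12], and the scalar reduction is of the kind used in [NS] and [FLRV]. The gain comes from three sources:

- coordinates in which $a(s,\xi)$ is real;
- a scalar analysis of the transitional zone, uniform in the number of Landau levels;
- a one-dimensional estimate in which each arc of the energy curve costs $O(1)$.

### Plan of the article

Section 1 introduces the coordinates and computes traces of smooth functions of $A$. Section 2 contains the propagation and Tauberian estimates. Section 3 treats $\mu h\le h^{\epsilon_0}$, and Section 4 treats $h^{\epsilon_0}\le\mu h\le C_0$. Section 5 collects the results and gives two examples. The Appendix is devoted to the oscillator on a half-line.

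## 1. Preliminary discussion

### 1.1. Precanonical form

**Lemma 1.1.** *In a two-sided neighbourhood of $\Gamma$ there are coordinates $(s,r)$, with $s$ defined locally up to a constant, in which $X=\{r>0\}$, the magnetic form is $dr\wedge ds$, and*
$$g^{sr}=0,\qquad g^{ss}=\alpha:=Fe^{-2\varphi},\qquad g^{rr}=\beta:=Fe^{2\varphi},\qquad\varphi(s,0)=0 .$$

*Proof.* This is the classical construction of orthogonal equal-area coordinates. Extend the coefficients across $\partial X$. The area form of the metric $Fg_{jk}$ is the magnetic form, up to sign. Let $\omega_1,\omega_2$ be the orthonormal coframe of this metric obtained by turning a fixed one through an angle $\varsigma$, and let $e_1,e_2$ be the dual frame. The forms $e^{-\varphi}\omega_1$ and $e^{\varphi}\omega_2$ are closed exactly when
$$(e_1\pm e_2)(\varphi\pm\varsigma)=f_\pm(x,\varsigma),$$
where the smooth functions $f_\pm$ are determined by the fixed coframe. This quasilinear system is strictly hyperbolic. On $\partial X$ prescribe $\varphi=0$ and $e_1$ tangent. Then $\partial X$ is non-characteristic, so there is a unique smooth solution nearby. Put $ds=e^{-\varphi}\omega_1$ and $dr=e^{\varphi}\omega_2$, with suitable orientations. ∎

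Change the gauge and multiply by the square root of the Jacobian. The momenta become $P_s=hD_s-\mu r$ and $P_r=hD_r$. Then $A=\operatorname{Op}(a)$, the $h$-Weyl quantization in $s$ of the operator with form
$$\int_0^\infty\Big(\beta|P_rv|^2+\big(\alpha(\xi-\mu r)^2+V+h^2V_0\big)|v|^2\Big)dr+h^2V_b(s)|v(0)|^2.\tag{1.1}$$
The smooth real functions $V_0,V_b$ are determined by the Jacobian and by $\alpha,\beta$. In the Dirichlet case $v(0)=0$.

To define (1.1) for all $r$, we compose the coefficients with a function of $r$ which equals $r$ for $|r|\le r_1$, is locally constant for $|r|\ge2r_1$, and has slope at most $1$. Here $r_1$ is small. Note that $a$ commutes with complex conjugation.

Let $O(b)(P^2+1)$ denote a form bounded by $C\int b\,(|P_sv|^2+|P_rv|^2+|v|^2)$. Since $\alpha=\beta=F$ at $r=0$,
$$\partial_sa=\frac{F_s}{F}(s,0)\,a-(FW_s)(s,0)+O\big(\min(|r|,1)+h\big)(P^2+1).\tag{1.2}$$

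### 1.2. Zones and conventions

By a partition of unity we may assume that $\psi$ is real and supported in $\{|s|,|r|\le r_0\}$. The origin is either *non-critical*, $W_s(0)\ne0$, or *critical*, $W_s(0)=0$ and $W_r(0)W_{ss}(0)\ne0$. We take $r_1$, then $r_0$, then $\mu_0^{-1}$ small. Put
$$n=(\mu h)^{-1},\qquad y=\mu r,\qquad\xi_0=W(0)^{1/2}.$$
The remainder to be proved is $O(n)$. Cyclotron orbits hit the boundary for $\xi<\xi_0$ (the *boundary zone*) and miss it for $\xi>\xi_0$ (the *inner zone*). A neighbourhood of $\xi=\xi_0$ is the *transitional zone*.

We freeze the coefficients also for $|s|\ge2r_1$. This gives an operator on the half-plane, and an operator $A^0=\operatorname{Op}(a^0)$ on the whole plane. We use the original operator only through its propagator, applied to functions which stay in the coordinate patch. By Duhamel's formula we need not distinguish it from the half-plane operator.

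The small absolute constant $\epsilon_0$ is fixed in Section 4, and $\delta>0$ is chosen last. We write $Y\lll Z$ if $Y\le Ch^cZ$ with $c>0$ independent of $\delta$. *Negligible* means $O(h^\infty)$. The operators whose traces we take have rank $h^{-C}$ up to negligible errors, so negligibility in operator norm suffices. By ellipticity the regions $\xi\le-C$ and $\xi\ge2r_0\mu$ contribute negligibly.

**Lemma 1.2.** *For $|s|\le r_1$ and $\xi\le r_1\mu$, the operator $a$ has $O(n)$ eigenvalues below any fixed number. Its eigenvalues in $[-c,c]$ are at least $c/n$ apart. The same holds for $a^0$.*

*Proof.* The first claim follows by comparison with the harmonic oscillator. For the second, write the eigenvalue equation in the variable $y$ as
$$v'=np/\beta,\qquad p'=n\mathcal Uv,\qquad\mathcal U=\alpha(y-\xi)^2+V+h^2V_0-E.$$
Then $(p^2-\beta\mathcal Uv^2)'=-(\beta\mathcal U)'v^2$. On a fixed interval around $y=\xi$ we have $\mathcal U\le-c$. Outside it, $(\beta\mathcal U)'$ has the sign of $y-\xi$ and modulus at least $c$.

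Let $y_1=\max(\xi,0)$. Let $v_-$ and $v_+$ be the solutions to the left and to the right of $y_1$ which satisfy the respective boundary conditions. Integrating the identity gives
$$\int v_\pm^2\,dy\le C(v_\pm^2+p_\pm^2)(y_1).$$
In the Neumann case with $\mathcal U(0)>0$ one integrates from the left turning point $y_*$. Agmon's estimate then bounds the integral over $(0,y_*)$ by a multiple of the one over $(y_*,y_*+cn^{-2/3})$.

The Prüfer angles at $y_1$ have $E$-derivatives of modulus $n\int v_\pm^2\,dy/(v_\pm^2+p_\pm^2)(y_1)=O(n)$. Their difference changes by $\pi$ between consecutive eigenvalues. ∎

### 1.3. Smooth functions of the operator

A *box* is a rectangle in the $(s,\xi)$-plane with sides $\asymp\ell$ and $\asymp\rho$, on which $|s|+|W_s(s,0)|+(1+|\xi|)/\mu\le C\ell$. Let $q$ be a real cut-off supported in the box and smooth on these scales. Put $Q=\operatorname{Op}(q\psi)$ and
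$$\mathsf M(f)=\operatorname{Tr}Qf(A),\qquad\mathsf M_0(f)=\frac1{2\pi h}\iint q\operatorname{tr}\big(\psi f(a)\big)\,ds\,d\xi,\qquad\mathsf R=\mathsf M-\mathsf M_0.$$
We must bound the sum of $\mathsf R(\theta)$ over a partition of unity.

**Lemma 1.3.** *Let $\eta\le C$ and $\hbar=\frac{h}{\ell\eta}(1+\ell^2/\eta)$, and suppose that $\hbar(1+\eta/\rho)\lll1$. Let $f=\phi(\cdot/\eta)$ with $\phi$ in a bounded subset of $C_0^\infty$. Then*
$$|\mathsf M_0(f)|\le C\ell\rho h^{-1}(1+n\eta),\qquad|\mathsf R(f)|\le C\hbar^2\ell\rho h^{-1}(1+n\eta).\tag{1.3}$$

*Proof.* The first bound follows from Lemma 1.2, for any $\eta\le C$.

On the spectral subspace $\{a\le1\}$ the form $|P_s|(P^2+1)$ is bounded, and on its complement $P^2+1\le Ca$. As $|r|\le(|\xi|+|P_s|)/\mu$, we get
$$\min(|r|,1)(P^2+1)\le C(1+|\xi|)/\mu+Ca\mathbf 1_{a>1}.\tag{1.4}$$
By (1.2), $\pm\partial_sa\le C(\ell+|a|)$. All other derivatives are bounded by $C(1+|a|)$. With $\Delta=|a|+\eta$ this gives, for $k+l\ge1$,
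$$\|\Delta^{-1/2}\partial_s^k\partial_\xi^la\,\Delta^{-1/2}\|\le C(\ell^{-1}+\ell\eta^{-1})^k\eta^{-l}.$$

Let $\sum h^kR_k$ be the formal Moyal inverse of $a-z$. Each $R_k$ is a sum of products $R_0(\partial^{\alpha_1}a)R_0\cdots R_0$, where $R_0=(a-z)^{-1}$, with $k$ derivatives in each of $s$ and $\xi$. Hence for $|z|\le C\eta$
$$\|h^kR_k\|\le C\eta^{-1}\hbar^k(\eta/|\operatorname{Im}z|)^{2k+1},$$
and similarly for derivatives. The series is therefore a parametrix on the box, and the Helffer–Sjöstrand formula gives
$$\mathsf M(f)\sim\sum_{k\ge0}\mathsf M_k(f),\qquad\mathsf M_k(f)=\frac{h^{k-1}}{2\pi}\iint q\operatorname{tr}(\psi f_k)\,ds\,d\xi,\qquad f_k=\frac1\pi\int\bar\partial\tilde f\,R_k .\tag{1.5}$$

Split each $R_0$ according to $|a|\le C'\eta$ or $|a|>C'\eta$. The product containing only the second parts is holomorphic and drops out. The other products have rank $O(1+n\eta)$. Thus $\|h^kf_k\|_{\rm tr}\le C\hbar^k(1+n\eta)$.

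Finally, complex conjugation changes $h$ to $-h$ in the Moyal product, and $a$ is real. So $\bar f_k=(-1)^kf_k$. As $f_k$ is self-adjoint, $\mathsf M_k=0$ for odd $k$. ∎

Put $\bar\ell=cn^{-1/2}$ with $c$ small.

**Lemma 1.4.** *Let $\sqrt n/\mu\lll1$. Consider the region $|s|+(1+|\xi|)/\mu\le C\bar\ell$, near a critical origin, in the variables $(s/\bar\ell,n\xi)$. Where $|nE_j|<c_1$, the part of $nA$ with spectrum in $[-c_1,c_1]$ is microlocally unitarily equivalent to a scalar pseudodifferential operator $B$. The symbols of $B$ and of the reduced operator $Q$ are*
$$nE_j\quad\text{and}\quad q\langle\psi v_j,v_j\rangle,$$
*up to terms of second order in the Planck constant. For $n\le h^{-\epsilon_0}$ the same holds on all of $|s|\le r_1$, for either type of origin, with powers of $n$ in the symbol estimates.*

*Proof.* For small $c_1$, Lemma 1.2 gives a cut-off $\chi$, equal to $1$ on $[-2c_1,2c_1]$, whose support contains no eigenvalue of $na$ other than $nE_j$. By the previous proof $\Pi=\chi(nA)$ is pseudodifferential, and its principal symbol is the projector onto $v_j$. Since $\chi^2-\chi$ vanishes near the spectrum of $na$, we have $\Pi^2=\Pi$ microlocally.

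Put $J_0=\Pi\operatorname{Op}(v_j)$ and $J=J_0(J_0^*J_0)^{-1/2}$. Then $\Pi-JJ^*$ is a microlocal projector with zero principal symbol, so it is negligible. Take $B=J^*nA\Pi J$, and reduce $Q$ to $J^*QJ$. The first-order terms vanish by the conjugation argument above. ∎

## 2. Propagation of singularities and the Tauberian estimate

Let $\|u\|_1^2=\|Pu\|^2+\|u\|^2$, and let $\|\cdot\|_{-1}$ be the dual norm. An *observable* is a self-adjoint differential operator $G$ of order at most one, tangent to the boundary, such that
$$\|\operatorname{ad}_G^kA\|_{1\to-1}\le C_kh^k\qquad(k\ge1).$$
Examples are $s$, $r$ and $\xi=hD_s$. Put $\dot G=\frac ih[A,G]$. A function *lies in* a region if smooth cut-offs to its complement make it negligible.

We have $\|\operatorname{ad}_G^k\phi(A/\eta)\|\le C_k(h/\eta)^k$ for $\phi\in C_0^\infty$. So $\phi(A/\eta)$ changes the localization in $G$ by at most $h^{1-\delta}/\eta$.

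We also use the usual elliptic localization. A state of energy at most $\kappa$, localized in $(s,\xi)$, is negligible at $r$-distance $h^{1-\delta}/\kappa$ inside the region $\alpha(\xi-y)^2+V\ge2\kappa$. In particular, states of bounded energy lie in
$$|y-\xi|\le C+h^{-\delta}n^{-1}.\tag{2.1}$$
For $A^0$ the same bound holds for the component of $P$ along any bounded smooth vector field. This is interior ellipticity after dilation by $\mu$, where the Planck constant is $1/n$.

Fix $\sigma$ with $h\lll\sigma\le1$, and put $d=h^{1-2\delta}/\sigma$. The *waves* with datum $v$ are the functions
$$u(t)=e^{-itA/h}g(A/h^\delta\sigma)v,\qquad g\in C_0^\infty .$$
They *issue from a box* if $v=f(A)Qv'$, with $v'$ bounded and $f$ a fixed energy cut-off. All times will be $O(h^{-C})$.

**Proposition 2.1.** *Let $c\sigma\le\kappa\le1$. Suppose that, up to negligible terms,*
$$\langle\dot Gw,w\rangle\ge\nu\|w\|^2+\kappa\|w\|_1^2-C\kappa^{-1}\|Aw\|_{-1}^2\tag{2.2}$$
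*for $w$ lying in a region $\Omega$. Suppose that $e^{i\tau G/h}u(t)$ lies in $\Omega$ for all waves with datum $v$, for $0\le t\le T$ and $|\tau|\le h^\delta\sigma$. If $v$ lies in $\{G\ge G_*\}$, then $u(t)$ lies in $\{G\ge G_*+\nu t-3d\}$.*

*Proof.* Put $Y=(G-G_*-\nu t)/d$. We write functions of $Y$ as Fourier integrals and cut them off at frequency $h^{-\delta}$, which changes them negligibly. They become superpositions of $e^{i\tau G/h}$ with $|\tau|\le h^\delta\sigma$. Their commutators with $A$ can therefore be expanded by Taylor's formula.

Take $\zeta\in C_0^\infty(-3,-1)$ and $\chi(Y)=\int_Y^\infty\zeta^2$. Let $\zeta_1\in C_0^\infty(-3,-1)$ equal $1$ near $\operatorname{supp}\zeta$. Up to negligible terms,
$$d\,\partial_t\langle\chi u,u\rangle=-\langle(\dot G-\nu)\zeta u,\zeta u\rangle+O(h/d)\|\zeta_1u\|_1^2,$$
$$\|A\zeta u\|_{-1}\le h^\delta\sigma\|\zeta u'\|+C(h/d)\|\zeta_1u\|_1 .$$
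Here $u'=Au/(h^\delta\sigma)$ is another wave with the same datum. As $h/d=h^{2\delta}\sigma$ and $\chi u(0)$ is negligible, (2.2) gives
$$d\langle\chi u,u\rangle(t)+\kappa\int_0^t\|\zeta u\|_1^2\le Ch^{2\delta}\kappa\int_0^t\big(\|\zeta_1u\|_1^2+\|\zeta_1u'\|_1^2\big)+O(h^\infty).$$
Iterating with nested cut-offs shows that the left side is negligible. ∎

The same holds for negative times. Inequality (2.2) holds everywhere for $\pm G$ with $\nu=-C$ and $\kappa=1$. So *every observable changes with bounded speed.*

Fix an even $\phi_0$ with $\hat\phi_0\in C_0^\infty(-1,1)$ equal to $1$ on $[-\frac12,\frac12]$. Let $\theta_\eta=\theta*\eta^{-1}\phi_0(\cdot/\eta)$. Test functions are tacitly cut off to bounded energies.

**Proposition 2.2.** *Let $\|\operatorname{ad}_G^kQ\|\le C_k(h/\sigma)^k$. Suppose that the hypotheses of Proposition 2.1 hold for $G$ or $-G$, with $\nu=\kappa$ and in one time direction, for the waves issuing from a slightly enlarged box. Let $\eta=h^{3\delta}\kappa\sigma\ge h/T$. Then*
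$$\mathsf M\big(e^{-itE/h}g(E/h^\delta\sigma)\big)=O(h^\infty)\qquad\text{for }\ h/2\eta\le|t|\le T.\tag{2.3}$$
*If (2.3) also holds for $\mathsf M_0$, for all cut-offs on the enlarged box, then*
$$|\mathsf R(\theta)|\le|\mathsf R(\theta_\eta)|+\frac{Ch}{T\eta}\Big(|\tilde{\mathsf M}(\phi(\cdot/\eta))|+|\tilde{\mathsf M}_0(\phi(\cdot/\eta))|\Big)+O(h^\infty).\tag{2.4}$$
*Here the tilde refers to a cut-off on the enlarged box, and $\phi$ lies in a bounded set of Schwartz functions.*

*Proof.* Insert in the trace a partition $\sum\chi_i(G)^2=1$ on the scale $d$. The operator $Q$ changes $G$ by less than $d$. By Proposition 2.1 a wave has left the support of $\chi_i$ after time $Cd/\kappa$. This gives (2.3) for one sign of $t$, and complex conjugation gives the other.

By (2.3) we may replace $\theta_{h/T}$ by $\theta_\eta$. Moreover $|\theta-\theta_{h/T}|\le\phi_1(TE/h)$, for a Schwartz function $\phi_1$ with $\hat\phi_1$ supported in $(-1,1)$. Up to negligible terms $\pm Q\le C\tilde Q^2$, where the symbol of $\tilde Q$ is $1$ on the support of $q\psi$. Hence $\mathsf M(\theta-\theta_{h/T})$ is bounded by $C\operatorname{Tr}\tilde Q^2\phi_1(TA/h)$. By (2.3) we may cut the Fourier transform of $\phi_1(T\cdot/h)$ to times $|t|\le h/\eta$. This turns it into $\frac h{T\eta}\phi(\cdot/\eta)$. The same argument applies to $\mathsf M_0$. ∎

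If Lemma 1.3 applies on all scales from $\eta$ up, a dyadic decomposition in energy turns (2.4) into
$$|\mathsf R(\theta)|\le C\ell\rho\,(n+\eta^{-1})\Big(\frac1T+\frac h{\ell^2\eta}\big(1+\ell^2/\eta\big)^2\Big).\tag{2.5}$$

The next lemma supplies (2.3) for $\mathsf M_0$. Let $G$ be the sum of an operator in $r$ and a polynomial of degree at most two in $(s,hD_s)$. Let $\mathcal Db$ be the symbol of $\frac ih[\operatorname{Op}(b),G]$. Then $\mathcal D$ is a derivation for the pointwise product, and $\iint\operatorname{tr}\mathcal Db\,ds\,d\xi=0$.

**Lemma 2.3.** *Suppose that $\|\mathcal D^k(q\psi)\|\le C_k\sigma^{-k}$, and that all $\mathcal D^k\partial^\alpha a$ are $O(1)(P^2+1)$. Suppose that on the box $\mathcal Da$ or $-\mathcal Da$ satisfies (2.2) for all $w$, with $\nu=0$ and with $a$ in place of $A$. Then each $\mathsf M_k$ has a smooth density on $|E|\le c\kappa$, whose derivative of order $j\ge1$ is*
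$$O\big(\ell\rho h^{k-1}(n/\sigma)^{C_k}(\kappa\sigma)^{-j}\big).$$
*In particular (2.3) holds for $\mathsf M_0$.*

*Proof.* Take the sign $+$, and let $\operatorname{Im}z<0$ and $|z|\le c\kappa$. In $\iint\operatorname{tr}(q\psi\,\partial_z^jR_k)$ replace each of the symbols $b=q\psi$, $a$, $\partial^\alpha a$ by
$$b_\tau=\sum_{l\le N}(i\tau\mathcal D)^lb/l!,$$
and call the result $I(\tau)$. For $0<\tau\le c\sigma$, the imaginary part of $\langle(a_\tau-z)w,w\rangle$ and (2.2) give $\|(a_\tau-z)^{-1}\|_{-1\to1}\le C/(\tau\kappa)$.

The inclusion of the form domain in its dual has Hilbert–Schmidt norm $O(n^{1/2})$. It occurs at least twice in each product, so the traces are controlled.

Now $\partial_\tau b_\tau=i\mathcal Db_\tau+O(\tau^N\mathcal D^{N+1}b)$, and the terms with $i\mathcal D$ integrate to zero. For large $N$, therefore, $I(0)$ obeys the same bound as $I(c\sigma)$, in which each resolvent costs $(\kappa\sigma)^{-1}$. The case $\operatorname{Im}z>0$ is symmetric. The density of $\mathsf M_k$ is a multiple of the jump across the real axis. ∎

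## 3. Weak and strong magnetic field

In this section $n\ge h^{-\epsilon_0}$. Put $\epsilon=\epsilon_0/10$ and $\bar\rho=\mu^{-\epsilon}$.

Let the origin be critical. We cut the plane into dyadic shells $|s|+|\xi-\xi_0|\asymp\rho\ge\bar\rho$ and a central square of size $\bar\rho$. Each shell has three parts:

- a boundary part, $\xi_0-\xi\asymp\rho$;
- an inner part, $\xi-\xi_0\asymp\rho$;
- a transitional part, $|s|\asymp\rho$.

If the origin is non-critical, we treat $|\xi|\le C$ as one lateral transitional box, and the rest as lateral inner boxes. Both kinds are described below, and all these boxes have $\ell=r_0^{1/2}$.

### 3.1. Analysis in the boundary zone

We may assume that $\xi\le\xi_0-2\rho$ on the box, and that its $\xi$-side is shorter than $\xi_0/10$. Put $H(y)=\rho^2(\rho+y)^{-2}$ and
$$G_1=s-\mu^{-1}\operatorname{Re}\big((1-H)P_r\big).$$
Since $H(0)=1$, the operator $\rho G_1$ is an observable. A direct computation gives
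$$\dot G_1=2\operatorname{Re}(\alpha HP_s)+2P_r\beta H'P_r+O(\mu^{-1}+n^{-1}\rho^{-2})(P^2+1).$$

Choose $\chi(y)\in[0,1]$ so that on the enlarged box $\chi=1$ where $P_s\ge-\xi_0/3$, and $\chi=0$ where $P_s\le-2\xi_0/3$. As $H'<0$, we may replace $H'$ by $\chi H'$ in an upper bound. Up to the same error, $\dot G_1$ is then at most
$$2\operatorname{Re}(\chi H'A)+\operatorname{Op}\Big(2\alpha H\Big[P_s-\frac{2\chi}{\rho+y}\big(\xi_0^2-P_s^2+O(s^2+r)\big)\Big]\Big).\tag{3.1}$$

The bracket is at most $-c$ wherever $y\le C$, $s^2+r\le c\rho$ and $\xi_0-P_s\ge\frac34(\rho+y)$. Indeed:

- for $P_s\ge0$ it is at most $\xi_0-\frac32\xi_0$ plus a small error;
- for $-\xi_0/3\le P_s\le0$ its second term is at most $-c$;
- for $P_s\le-\xi_0/3$ its first term suffices.

By Gårding's inequality, $-\rho G_1$ satisfies (2.2) in this region with $\nu=\kappa=c\rho^3$. By the bounded speed of $s$ and $\xi$, and by (2.1), the waves stay there for time $T=c\rho$. So Proposition 2.2 applies with $\sigma=\kappa$.

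The same proof works for the operator with $s$ frozen at any point of the box, and for that operator $\mathsf M=\mathsf M_0$. Integrating over the frozen value gives (2.3) for $\mathsf M_0$.

Since $\eta\asymp h^{3\delta}\rho^6\ge1/n$, (2.5) gives $|\mathsf R(\theta)|\le Cn\rho$. Summing over $\rho$ we obtain:

**Proposition 3.1.** *The boundary zone contributes $O(n)$.*

### 3.2. Analysis in the inner zone

Let $\xi-\xi_0\asymp\rho$ and $\gamma=\rho/\mu$. We subdivide in $s$ into a *central* box $|s|\le\ell=c_2\gamma^{1/2}$ and dyadic *lateral* boxes $|s|\asymp\ell\ge c_2\gamma^{1/2}$. In all of them $(1+\rho)/\mu\le c\ell$ and $\ell^2\le c\rho$, with $c$ small. Everything up to (3.4) also holds for $n\le h^{-\epsilon_0}$, provided $\rho\ge h^{-\epsilon_0}$.

For $A^0$ we have the observables
$$S_k=\mu s(1-kr)-\operatorname{Re}\big(ksP_s+(1-kr)P_r\big)=\mu s-k\operatorname{Re}(s\,hD_s)-\operatorname{Re}\big((1-kr)P_r\big).$$
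The field $ks\partial_s+(1-kr)\partial_r$ preserves the magnetic form. Hence $\dot S_k$ is obtained from $A^0$ by taking Lie derivatives of $g^{jk}$ and $V$ along this field. For $k=-\varphi_r(0)$ this gives
$$\dot S_k=\frac{F_r}F(0)\,A^0-(FW_r)(0)+O\big(\min(|s|+|r|,1)+h\big)(P^2+1).\tag{3.2}$$

The operator $S_k$ commutes with $s(1-kr)$. By (2.1) and the remark after it, localization in $S_k/\mu$ and $\xi/\mu$ is equivalent to localization in $s(1-kr)$ and $r$, with errors much smaller than $\ell$. Since $S_0$ and $\xi$ have bounded speed, during the time
$$T=c\mu\ell$$
the waves of $A^0$ move by a small fraction of $\ell$.

*Lateral boxes.* The waves stay where $|W_s|\ge c\ell$ and $|r|$ is much smaller than $\ell$. By (1.2), $\dot\xi=-\partial_sA^0$ satisfies (2.2) there, up to sign, with $\nu=\kappa\asymp\ell$. We take $G=\xi$, $\sigma=\ell$, and the time direction in which $\xi$ increases.

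*Central box.* By (1.2) and Proposition 2.1, $\xi$ has speed $O(\ell)$. So it changes by a small fraction of $\rho$. We take $G=S_k$ and $\sigma=\gamma$, and (3.2) gives $\nu=\kappa\asymp1$.

In both cases $\kappa\sigma\asymp\ell^2$, and Lemma 2.3 applies by (1.4). Also $\xi-\xi_0\ge c\rho$ throughout, so by elliptic localization the waves lie in $y\ge c\rho$. The same is true at lower energies for $|t|\le d$, which are the only times needed outside the window $|E|\le h^\delta\sigma$. By Duhamel's formula, (2.3) and the right side of (2.4) are the same for $A$ and $A^0$. The same argument with $s$ frozen identifies them for $a$ and $a^0$.

We claim that for $\eta\ge ch^{3\delta}\ell^2$
$$|\mathsf R(\phi(\cdot/\eta))|\le C\frac\gamma\ell\min(n,\eta^{-1})\,(1+\ell^2/\eta)^C.\tag{3.3}$$
Note first that
$$\frac{h}{\ell\max(\ell^2,n^{-1})}\le hn^{3/4}\ell^{-3/2}\le Ch^{1/4}\rho^{-3/4}\lll1 .$$
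So if $\eta\ge c/n$ or $\ell\ge\bar\ell$, Lemma 1.3 applies and gives (3.3).

Otherwise the last display reads $(\mu\ell)^{-1}\lll1$, and Lemma 1.4 applies. Cut the box into $O(n\rho)$ cells of size $\ell\times n^{-1}$. After the translation $y\mapsto y+\xi$, the operator $a^0$ depends on $\xi$ only through $\xi/\mu$. By Lemma 1.2, each derivative $n^{-1}\partial_\xi$ of $nE_j$ therefore gains a factor $\mu^{-1}$.

Together with (1.2), this shows that on the relevant cells all derivatives of $E_j$ in the variables $(s/\ell,n\xi)$ are $O(\ell^2+\eta)$. In these variables the Planck constant is $(\mu\ell)^{-1}$, and the correction to $E_j$ in Lemma 1.4 is $O(\mu^{-2})=O(\ell^2(\mu\ell)^{-2})$. There are no first-order terms. So the scalar functional calculus gives an error $C(\mu\ell)^{-1}(1+\ell^2/\eta)^C$ per cell. This proves (3.3).

With $\eta\asymp h^{3\delta}\ell^2$ we get
$$|\mathsf R(\theta_\eta)|\le Ch^{-C\delta}\,\frac\gamma\ell\min(n,\ell^{-2}).\tag{3.4}$$
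The second term of (2.4) is at most this quantity plus $C\gamma(n+h^{-3\delta}\ell^{-2})$. The sum over dyadic $\ell$ and $\gamma\le C\ell^2$ is $O(n+h^{-C\delta}n^{1/2})$. Since $n\ge h^{-\epsilon_0}$, we obtain:

**Proposition 3.2.** *The inner zone contributes $O(n)$.*

### 3.3. Analysis in the transitional zone

We cut the central square into boxes $|s|\asymp\ell\ge\ell_0$ with $\rho=\bar\rho$, and a *core* $|s|\le\ell_0$. These boxes, together with the transitional parts of the shells (where $\ell=\rho$), are the *lateral transitional boxes*. We shall have $\ell_0\ge C_1/\mu$ with $C_1$ large, and $h\lll\ell_0^3$.

For time $T=c\ell$ the waves from a lateral box stay in $|s|\asymp\ell$, $r\le C/\mu$. By (1.2), Proposition 2.2 and Lemma 2.3 apply with $G=\xi$ and $\kappa\asymp\sigma=\ell$. So (2.5) gives
$$|\mathsf R(\theta)|\le C\rho\,(n+h^{-3\delta}\ell^{-2}).\tag{3.5}$$
This completes the case of a non-critical origin.

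**Weak field: $\mu\le h^{-1/3-\epsilon/6}$.** Take $\ell_0=\max(C_1\mu^{-1},h^{1/3-\epsilon/6})$. Then $\ell_0^{-2}\lll n$, so the terms (3.5) sum to $Cn(1+\bar\rho\log\mu)=O(n)$.

In the core, split $\psi$ by a cut-off in $y$ into a part with $y\le\xi_0/2$ and a part with $y\ge\xi_0/4$. Lemma 1.3 is not affected. For time $T=c/\mu$ the variable $y$ changes little.

- On the first part $\dot s=2\operatorname{Re}\alpha P_s\ge c$, and we take $G=s$.
- On the second part we take $G_1$ with a small fixed number in place of $\rho$. The bound on (3.1) applies.

In both cases $\kappa\asymp1$ and $\sigma=\bar\rho$. The functional $\mathsf M_0$ is handled by freezing $s$, as in §3.1. By (2.5) the core contributes $Cn\mu\ell_0\bar\rho\le Cn$.

**Strong field: $\mu\ge h^{-1/3-\epsilon/6}$.** Now $\sqrt n/\mu\lll1$ and $\bar\rho\lll1$. Take $\ell_0=\bar\ell$. The terms (3.5) sum to $C(n+n\bar\rho h^{-4\delta})=O(n)$.

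In the core write $\theta=(1-g(nE))\theta+g(nE)\theta$, where $g$ has small support and equals $1$ near $0$. By Lemma 1.3 the first part contributes $O(n\bar\rho)$.

For the second part, cut the core into $O(n\bar\rho)$ cells of size $\bar\ell\times cn^{-1}$. Each cell either contributes negligibly or is covered by Lemma 1.4 for a single $j$. By (1.2), (1.4) and perturbation theory, on such a cell
$$\partial_sE_j=-FW_s+O(n^{-1}+\mu^{-1}),\qquad\partial_s^2E_j=-FW_{ss}+O(\bar\ell+n\mu^{-2}).$$
Rescale the cell to unit size, and call the variables $(s,x)$. Then $p=nE_j$ satisfies $|p_{ss}|\ge c$, and $p_s$ vanishes on a graph $s=s_0(x)$.

From now on, in scalar statements, $q$ denotes the scalar cut-off with the factor $g(p)$ included, and
$$\mathsf R=\operatorname{Tr}\operatorname{Op}(q)\theta(B)-(2\pi\hbar)^{-1}\iint_{p<0}q .$$

We use the following standard facts [DS, Chapters 10–12]. Let $B$ be a self-adjoint $\hbar$-pseudodifferential operator in one variable, with symbol $p+O(\hbar)$ in $S(1)$, and let $q\in C_0^\infty$.

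- **(S1)** If $|p|+|\nabla p|\ge c$ on $\operatorname{supp}q$, then $\mathsf R=O(1)$.
- **(S2)** If $|\nabla p|\ge c$ on $\operatorname{supp}q$, then $\operatorname{Tr}\operatorname{Op}(q)e^{-itB/\hbar}=O(\hbar^\infty)$ for $\hbar^{1-\delta}\le|t|\le c$.

Their proofs use only the propagator near $\operatorname{supp}q$. So they transfer to $A$ through Lemma 1.4.

**Lemma 3.3.** *On such a cell, $\mathsf R=O(\hbar^{-3\delta})$.*

*Proof.* A gauge transformation in $x$ makes $s_0=0$. Then $p=f(x)+s^2e(s,x)$ with $|e|\ge c$.

Cut the $x$-axis into intervals of length $\hbar^\delta$. On each of them $f$ differs from a polynomial $f_0$, of degree at most $K(\delta)$, by $O(\hbar^2)$ together with all its derivatives on that scale.

Let $d_1(x)$ be the distance from $x$ to the complex zeros of $f_0$. Let $d_2(x)$ solve
$$d_2^2\max_{|x'-x|\le d_2}|f_0(x')|=\hbar^{2-2\delta}.$$
The function $\varrho=\min(\hbar^\delta,\max(d_1,d_2))$ is $1$-Lipschitz and at least $c\hbar$. So we can subdivide into $O(K|\log\hbar|)$ intervals $I$ of length $c\varrho$.

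On each $I$ put $\ell_I^2=\max_I|f_0|+\hbar^{2-2\delta}\varrho^{-2}$. Markov's inequality gives $|f^{(k)}|\le C_k\ell_I^2\varrho^{-k}$. Cut the strip over $I$ into the rectangles $|s|\le C\ell_I$ and $|s|\asymp2^lC\ell_I$. Rescale each to unit size, and divide $p$ by the square of its $s$-side. The symbol remains in $S(1)$, and the new Planck constant is $O(\hbar^\delta)$.

On the outer rectangles $p$ is elliptic. On the central one there are two cases.

- If $\ell_I\varrho\le C\hbar^{1-\delta}$, the trivial trace bound is $O(\hbar^{-\delta})$.
- Otherwise $\varrho>d_2$, hence $\varrho\le d_1$ and $|f|\asymp\ell_I^2$ on $I$. Then $|p|+|p_s|\ge c$ after rescaling, and (S1) applies.

There are $O(\hbar^{-\delta}\log^2\hbar)$ rectangles in all. ∎

The core therefore contributes $O(n\bar\rho h^{-3\delta})=O(n)$. We have proved:

**Proposition 3.4.** *The transitional zone contributes $O(n)$.*

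## 4. Very strong magnetic field

Now let $C_0^{-1}\le n\le\Lambda_0:=h^{-\epsilon_0}$. Factors $h^{-\delta}$ and $|\log h|$ are no longer admissible. We treat separately the inner zone $\xi\ge\Lambda_0$ and the *layer* $-C\le\xi\le2\Lambda_0$.

### 4.1. Inner zone

We use the boxes of §3.2, and sharpen both terms of (2.4).

**The first term.** We claim that
$$|\mathsf R(\theta_\eta)|\le C(n/\gamma)^{1/10}\,\frac\gamma\ell\min(n,\ell^{-2}).\tag{4.1}$$
This follows from (3.4) unless $n/\gamma\le h^{-C'\delta}$. In that case all scales are at least $h^{C\delta}$. So (1.5) applies, and $\mathsf R=\mathsf M_2+O(h)$.

Put $\eta_1=(\gamma/n)^\delta\ell^2$. All moments of $\theta_\eta-\theta_{\eta_1}$ vanish. By Lemma 2.3, and since $\rho h\le C$, the $j$-th derivative of the density of $\mathsf M_2$ is $O((n/\gamma)^C\ell^{-2j})$. Hence $\mathsf M_2(\theta_\eta-\theta_{\eta_1})=O((\gamma/n)^N)$ for every $N$. Applying (3.3) to $\theta_{\eta_1}$ gives (4.1).

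The sum of (4.1) over $\gamma\le C\ell^2$ and over $\ell$ is $O(n^{7/10})$.

**The second term.** Since $h/(T\eta)\le h^{1/3}$, (3.3) lets us replace $\tilde{\mathsf M}$ by $\tilde{\mathsf M}_0$. By the min–max principle,
$$E_j=\Big[F\Big(\frac{2j+1}n-W\Big)\Big](s,\xi/\mu)+O(\mu^{-1}).$$
So the number $N$ of levels with $|E_j|\le c\ell^2$ somewhere on the box is $O(1+n\ell^2)$. By the Feynman–Hellmann formula $|\mathcal DE_j|\ge c\kappa$ there, so each level adds at most $C\rho/(h\ell)$ to the density of $\tilde{\mathsf M}_0$. The second term of (2.4) is therefore at most
$$CN\rho/(T\ell).$$
For a non-critical origin these terms sum to $O(n)$. For a critical origin there are two cases.

*Central boxes, and all boxes if $W_r(0)W_{ss}(0)>0$.* Here $|W-W(0)|\asymp\ell^2$, provided $c_2$ is small. So $N$ is at most the number $N_\ell$ of indices $j$ with $|(2j+1)/n-W(0)|\asymp\ell^2$. We have $\sum_\ell N_\ell\le Cn$. With $T=c\mu\ell$ the total is $C\sum N_\ell\gamma\ell^{-2}\le Cn$.

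*Lateral boxes when $W_r(0)W_{ss}(0)<0$.* Here we may take $T=c\mu$. Let, say, $s>0$. For this time the waves of $A^0$ stay in a small disc of radius $r_2$, so the speed of $\xi$ is at most $Cr_2$. By (3.2) and the sign condition, $S_k$ increases with speed at least $c$ in the chosen time direction. Thus the waves lie in
$$s\ge c\ell+c|t|/\mu,\qquad|r|\le C\gamma+Cr_2|t|/\mu .$$
In this region $|r|$ is much smaller than $s$. Hence $\xi$ keeps increasing with speed at least $c\ell$, and the waves do not reach the boundary. The total is $C\sum(1+n\ell^2)\gamma\ell^{-1}\le Cn$.

So the inner zone contributes $O(n)$.

### 4.2. A scalar estimate

**Proposition 4.1.** *There is an absolute constant $\epsilon_1>0$ with the following property. Let $\Lambda=\hbar^{-\epsilon_1}$, and let $\Omega\supset\operatorname{supp}q$ have diameter at most $\Lambda$. Suppose that in the $\Lambda^{-1}$-neighbourhood of $\Omega$:*

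1. *the full symbols are $p+\hbar^2p_2$ and $q+\hbar^2q_2$, where $|q|\le1$ and the derivatives of order $k$ of $p,q,p_2,q_2$ are $O(\Lambda^{k+1})$;*
2. *$|p|+|\nabla p|+|\det p''|\ge\Lambda^{-1}$;*
3. *at most $M$ critical points have $|p|\le\Lambda^{-2}$, and $\Omega\cap\{p=0\}$ has at most $M$ components.*

*Then $|\mathsf R|\le C(M)$ for small $\hbar$.*

*Proof. Step 1: $|p|+|\nabla p|\ge\Lambda^{-C}$.* Away from the curve $p=0$ the functional calculus gives an error $O(\hbar\Lambda^C)$.

Consider a component of the curve, and let $T$ be the time which the Hamiltonian flow needs to traverse it. In a tube of width $\Lambda^{-C}$ around it, use $p$ and the flow time as coordinates. The flow time is a sum of at most $\Lambda^C$ local integrals. So these coordinates, and hence the flow, have derivatives of order $k$ bounded by $\Lambda^{C(k+1)}$. Egorov's theorem therefore holds with negligible error as long as the flow stays in the tube.

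If the component is closed, no point returns within time $T/3$. If it is an arc, split $q$ into two halves and follow each for time $T/3$ towards the more distant end. Apply (S2) on discs of radius $\Lambda^{-C}$, and Egorov's theorem for longer times. This gives (2.3) with $\eta=\Lambda^{-C}$. For $\mathsf M_0$, (2.3) follows by integration by parts.

In (2.4) the first term is $O(\hbar\Lambda^C)$. The density of $\tilde{\mathsf M}_0$ is $(2\pi\hbar)^{-1}\int\tilde q^2dt\le CT/\hbar$. So the second term is bounded by an absolute constant.

*Step 2: critical points.* A point with $|p|+|\nabla p|\le\Lambda^{-C}$ is close to a non-degenerate critical point. After an affine symplectic change of norm at most $\Lambda^C$, and multiplication by a positive constant,
$$p=E_*+p_0(z)+O(\Lambda^C|z|^3),\qquad p_0=z_1z_2\quad\text{or}\quad p_0=\pm|z|^2/2 .$$
Outside the discs $|z|\le\Lambda^{-C}$, Step 1 applies. Cut the ring $\hbar^{0.49}\le|z|\le\Lambda^{-C}$ into a bounded number of rings with ratio of radii $\hbar^{-\epsilon_1/50}$. After dilation each has Planck constant at most $\hbar^{1/50}$, and Step 1 applies again. We draw the circles in Morse coordinates, so that the numbers of components stay bounded.

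*Step 3: the disc $|z|\le\hbar^{0.49}$.* Let $T=\frac1{100}|\log\hbar|$ at a saddle, and $T=1$ at an extremum. For $|t|\le T$ the flow of $p_0$ stays in $|z|\le C\hbar^{0.48}$. By Duhamel's formula we may replace $B$ by $E_*+\operatorname{Op}(p_0)$, with error $O(|t|\hbar^{1/4})$ in the trace. The phase-space volume term changes by $O(\hbar^{1/4})$.

Put $I(t)=(2\pi\hbar)^{-1}\int q\,e^{-itp_0/\hbar}dz$. By stationary phase,
$$|I(t)|+|tI'(t)|\le C\min(\hbar^{-1/50},|t|^{-1}).$$
Mehler's formula gives
$$\operatorname{Tr}\operatorname{Op}(q)e^{-it\operatorname{Op}(p_0)/\hbar}=\frac{I(2\tanh(t/2))}{\cosh(t/2)}$$
at a saddle, and the same with $\tan$ and $\cos$ at an extremum. This differs from $I(t)$ by $O(\min(|t|,|t|^{-1}))$. Dividing by $|t|$ and integrating, we get $\mathsf R(\theta_{\hbar/T})=O(1)$.

It remains to bound the smoothing errors, as in the proof of Proposition 2.2. At a saddle they are at most
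$$\frac CT\int_{-T}^T\min(\hbar^{-1/50},|t|^{-1})\,dt\le C .$$
At an extremum the classical density is $O(\hbar^{-1})$. So the classical smoothing error is $O(1)$, and by Mehler's formula so is the quantum one. ∎

### 4.3. The layer

Write $Y\lesssim Z$ for $Y\le\Lambda_0^CZ$ with an absolute $C$, and $Y\approx Z$ for the two-sided bound. Call a function *moderate* if its derivatives of order $k$ are $O(\Lambda_0^{C(k+1)})$. If a moderate function is $O(m)$ on a disc of radius $\Lambda_0^{-C}$, where $m\ge h^3$ is constant, then by interpolation its quotient by $m$ is moderate.

By Lemma 1.3, the part $(1-g(nE))\theta$ contributes $O(h\Lambda_0^C)$. By Lemma 1.4 the rest is a sum of $O(n)$ scalar problems, one for each $j\le Cn$. We show that each contributes $O(1)$.

Put $x=\sqrt n\,\xi$. Let $\lambda(x)$, $\omega(x)$ and the *tail* $\{\omega\le\mu^{-1/4}\}$ be as in the Appendix, and put $m=\omega^2+\mu^{-1}$. The moments of $y$ on the eigenfunctions are bounded by powers of $\Lambda_0$. So perturbation theory in $\mu^{-1}$ gives
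$$\tilde E:=E_j/F(s,0)=n^{-1}\lambda(x)-W(s,0)+\mu^{-1}e(s,x),\qquad e\ \text{moderate}.$$

On the tail, Lemma A.1 lets us compute $e$ with the Hermite function in place of the eigenfunction. Since $\alpha_r+\beta_r=2F_r$ at $r=0$, we get, in $C^2$,
$$e=n^{-1/2}x\,e_1(s)+O(\mu^{-1/5}),\qquad e_1=\Big[\frac{F_r}F\Big(\frac{2j+1}n-W\Big)-W_r\Big]_{r=0}.$$

Suppose first that the origin is non-critical. Then $|\tilde E_s|\ge c$, and the curve $E_j=0$ is a graph over $x$. By Lemma A.1 it has at most two monotone pieces off the tail, and it varies by $o(1)$ on the tail. Proposition 4.1 applies directly.

Now let the origin be critical. If $(2j+1)/n$ is not close to $W(0)$, then $E_j$ is elliptic on the tail, and we discard the tail. Otherwise $|e_1|\ge c$. In both cases we have:

> **(4.2)** The derivatives of $\tilde E_x$ are bounded by $m$ times moderate factors. Wherever $|\tilde E_x|\le\Lambda_0^{-C}m$, one has $|\tilde E_{xx}|\gtrsim m$. The sign of $\tilde E_{xx}$ at such points depends only on whether $x$ lies in the tail.

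Off the tail $m\ge\mu^{-1/2}$, so the term $\mu^{-1}e$ is irrelevant and (4.2) follows from Lemma A.1(ii). On the tail, $\tilde E_x$ can be small only where $|\lambda'|\approx\mu^{-1}\approx m$. There Lemma A.1(iii) applies, while $\mu^{-1}e_{xx}=O(\mu^{-6/5})$.

Thus $\tilde E_x$ vanishes on at most two graphs $x=x_c(s)$. We also have
$$\tilde E_{ss}=-W_{ss}(s,0)+o(1),\qquad|\tilde E_{sx}|\lesssim\mu^{-1}.$$
So $\tilde E$ is strictly convex or concave along these graphs, and has at most two critical points. The same holds for the critical points of $E_j$ with small critical value. Moreover $\tilde E$ has at most three zeros on any line $s=\text{const}$ or $x=\text{const}$. Hence the curve $E_j=0$ has a bounded number of components in every rectangle.

Cut the $x$-range into $O(1/\epsilon_0)$ overlapping intervals, on each of which $m\approx\bar m$ is essentially constant. Over each interval, cut the $s$-range into $|s|\le\ell=\bar m^{1/2}$ and $O(1/\epsilon_0)$ pieces $\ell/\Lambda_0\le|s|\le\ell$.

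On each rectangle use the variables $(s/\ell,x)$ and the symbol $p=E_j/\ell^2$. The Planck constant is $\hbar=h\sqrt n/\ell\le h^{1/3}$. By (4.2), $\nabla p$ is moderate. So either $p$ is moderate, or it is large on the whole rectangle and the error is $o(1)$.

On the lateral rectangles $|p|+|p_s|\gtrsim1$. On the central one, (4.2) and the bounds on $\tilde E_{ss}$ and $\tilde E_{sx}$ give $|p|+|\nabla p|+|\det p''|\gtrsim1$.

We now fix $\epsilon_0$ so small that all the powers $\Lambda_0^C$ above are at most $h^{-\epsilon_1/3}$. Proposition 4.1 gives $O(1)$ on each of a bounded number of rectangles. Together with §4.1 this proves:

**Proposition 4.2.** *For $C_0^{-1}\le n\le h^{-\epsilon_0}$ the total remainder is $O(n)$.*

## 5. Final results

*Proof of Theorem 0.1.* Summed over the partition, $\mathsf M(\theta)$ gives $\operatorname{Tr}\psi\,\theta(A)$, and $\mathsf M_0(\theta)$ gives $\mathcal N(\psi)$. For $n\ge h^{-\epsilon_0}$ apply Propositions 3.1, 3.2 and 3.4. For $n\le h^{-\epsilon_0}$ apply Proposition 4.2. ∎

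Combining the theorem with (0.2), we obtain a formula for the full counting function.

**Corollary 5.1.** *Let $F>0$, $W>0$ and $\nabla W\ne0$ on $\bar X$, and let $W|_{\partial X}$ be a Morse function. Let $\psi$ equal $1$ near $\partial X$ and be supported in a thin collar. Then for $\mu_0\le\mu\le C_0h^{-1}$ the number of negative eigenvalues of $A$ is*
$$\mathcal N(\psi)+\mathcal N^{\mathsf{MW}}(1-\psi)+O(\mu^{-1}h^{-1}).$$

**Example 5.2 (the remainder is optimal).** Our proof is uniform under the change $V\mapsto V\pm h^{10}$, which can be absorbed in $V_0$. No better estimate has this uniformity.

Take the Euclidean metric, $F=1$ and $V=|x|^2-1$. Let $X$ contain the disc $|x|<\frac12$, with $\partial X$ straight near $(\frac12,0)\in\partial X$. Let $\psi\ge0$ equal $1$ near this point. On the plane the eigenvalues are
$$h\big((2j+1)\Omega+(2k+1)\Omega^{-1}\big)-1,\qquad\Omega=\tfrac\mu2+\big(1+\tfrac{\mu^2}4\big)^{1/2}.$$
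Choose $\mu$ so that $\Omega^2$ is an integer, and $h$ so that $0$ is an eigenvalue. For each $j$ with $(2j+1)h\Omega<1$ there is a null vector concentrated near the circle $|x|^2=1-(2j+1)h\Omega$.

For large $n$, at least $cn$ of these circles lie at a fixed distance from $\partial X$ and have an arc of fixed length in $\{\psi=1\}$. They give $O(h^\infty)$-quasimodes. So the values of $\operatorname{Tr}\psi\,\theta(A)$ for $V\pm h^{10}$ differ by at least $cn$. On the other hand $E_j(s,\xi)=E_j(0,\xi)+s^2$, so the values of $\mathcal N(\psi)$ differ by $O(h^3)$.

**Example 5.3 (the coefficients cannot be frozen).** Take the Dirichlet condition, a straight boundary, the Euclidean metric, $F=1$, $\mu h=1$ and $W=1-s^2+r$. Let $\psi=1$ near the origin. Since $W(s,0)\le1$, the frozen boundary term [I2, (1.31)] vanishes. The frozen principal part is therefore $\mathcal N^{\mathsf{MW}}(\psi)$.

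Only $j=0$ contributes to (0.4). Completing the square, with $x=\xi+1/(2\mu)$, we find
$$E_0=\lambda_0(x)-1+s^2-x/\mu+O(\mu^{-2}).$$
It is known that $\lambda_0(x)-1\asymp xe^{-x^2}$ as $x\to+\infty$ [I2, Appendix A]. Hence
$$\mathcal N^{\mathsf{MW}}(\psi)-\mathcal N(\psi)=\frac\mu\pi\int_0^\infty\Big[\Big(\frac x\mu\Big)^{1/2}-\Big(\frac x\mu+1-\lambda_0(x)\Big)_+^{1/2}\Big]dx+O(1)\sim\frac2{3\pi}\mu^{1/2}(\log\mu)^{3/4}.$$
By Theorem 0.1 this is the true error of the frozen formula, while the error of (0.4) is $O(1)$.

## Appendix A. Eigenvalues of the model operator

Let $\lambda(x)=\lambda_j(x)$ be the $j$-th eigenvalue of $-\partial_y^2+y^2$ on $(-\infty,x)$, with the Dirichlet or Neumann condition at $x$. Let $u$ be the normalized eigenfunction, and put $b=|u(x)|+|u'(x)|$. The Dauge–Helffer formulae ([DH], [I2, (A.6)]) state that
$$\lambda'=-b^2\quad\text{(Dirichlet)},\qquad\lambda'=(x^2-\lambda)b^2\quad\text{(Neumann)}.\tag{A.1}$$
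For fixed $j$ the behaviour as $x\to\infty$ is described in [BH] and [I2, Appendix A]. We adapt the argument of [I2] to obtain bounds uniform for $j,|x|\le C\Lambda_0^2$.

Let $\Phi$ be the $j$-th normalized Hermite function. Put $x_j=\sqrt{2j+1}$ and $\omega(x)=|\Phi(\max(x,x_j))|$. Then $\omega$ is non-increasing, $\omega(x_j)\approx1$, and $\omega$ changes by a bounded factor on intervals of length $\Lambda_0^{-C}$. As before, $m=\omega^2+\mu^{-1}$, and the tail is $\{\omega\le\mu^{-1/4}\}$.

**Lemma A.1.** *For a suitable sign of $u$:*

*(i) $\|u-\Phi\|+|\lambda-2j-1|\lesssim\omega$ and $b\approx\omega$. The derivatives of $\lambda'$ and of $b^2$ are bounded by $m$ times moderate factors.*

*(ii) Off the tail, $|\lambda'|\le\Lambda_0^{-C}\omega^2$ implies $\lambda''\gtrsim\omega^2$.*

*(iii) On the tail, $|\lambda'|\approx|\lambda''|\approx\omega^2$.*

*Proof.* By Lemma 1.2 and scaling, the eigenvalues are at least $c$ apart. So $\lambda$ and $u$ are moderate in $x$.

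(i) The upper bounds are trivial unless $\omega\le\Lambda_0^{-C}$. In that case a correction of size $\lesssim\omega$ near $x$ makes $\Phi$ a quasimode. Letting $x\to\infty$ shows that it approximates the $j$-th eigenfunction. This gives the upper bounds, including $b\lesssim\omega$.

Conversely, let $b\le\Lambda_0^{-C}$. Extend $u$ past $x$ with a cut-off. This is a quasimode on the whole line, so it is within $\lesssim b$ of some Hermite function $\Phi_l$. The Cauchy data of $\Phi_l$ at $x$ are then $\lesssim b$, and almost all its mass lies to the left of $x$. So $x$ lies beyond its right turning point. By the first part $l=j$, and hence $\omega\lesssim b$. The derivative bounds follow from (A.1) by interpolation.

(ii) In the Dirichlet case the hypothesis never holds. In the Neumann case it forces $x^2-\lambda$ to be small, and hence $x\ge c$. Then
$$\lambda''=(2x-\lambda')b^2+(x^2-\lambda)(b^2)'\gtrsim\omega^2 .$$

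(iii) We work on the larger set $\omega\le\mu^{-1/8}$. Put $\varepsilon=|\lambda-2j-1|$ and $k=(x^2-2j-1)^{1/2}$. Here $k^3/x\ge\int_{x_j}^xk\ge c\log\mu$. So $k'=o(k^2)$, and the WKB approximation gives $\Phi'/\Phi=-k(1+o(1))$.

Green's formula gives $\varepsilon\langle u,\Phi\rangle=b|\Phi(x)|$ in the Dirichlet case, and $\varepsilon\langle u,\Phi\rangle=b|\Phi'(x)|$ in the Neumann case. In particular $\varepsilon\approx\omega^2$. Combining this with (A.1),
$$(1/\varepsilon)'=Z,\qquad Z=\langle u,\Phi\rangle^2\,\Phi^{-2}\quad\text{or}\quad Z=\langle u,\Phi\rangle^2(x^2-\lambda)\,\Phi'^{-2}.$$
By (i), $\langle u,\Phi\rangle=1+o(1)$ in $C^1$. So in both cases $Z'/Z=2k(1+o(1))$.

Integrate from the point where $\omega=\mu^{-1/8}$. On the tail the initial value is of lower order, and we get $1/\varepsilon=(Z/2k)(1+o(1))$. Therefore
$$\varepsilon'=-2k\varepsilon(1+o(1)),\qquad\frac{\varepsilon''}{\varepsilon'}=\frac{2\varepsilon'}\varepsilon+\frac{Z'}Z=-2k(1+o(1)),$$
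which proves (iii). ∎
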